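\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\E}{E}
\newcommand{\Pb}{\bar{\Phi}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{The estimated null distribution is conservative: conditional inference and genome-scale screening without the zero assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Efron's empirical null is a normal curve fitted to the center of a histogram of $z$-values and extrapolated to the tails. It is derived from the zero assumption, that no affected feature has a $z$-value near the center. That assumption fails whenever effects are shifts of the null distribution. If a fixed fraction of the features is affected, the estimate is inconsistent, and the best possible estimators converge only logarithmically.

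We prove that the bias is in the safe direction. Suppose that the null distribution is normal with unknown mean and variance, that effects are arbitrary shifts, and that unaffected features are a majority. The fitted curve then lies above the density of false discoveries in both tails, even when discoveries of the wrong sign count as false. This holds for the fit at the mode, and for maximum likelihood and least squares fits that trim at least the affected fraction from each side. It follows from an interpolation inequality with sharp constants.

As a result, screening with the maximum likelihood estimate asymptotically controls the family-wise error rate, the false discovery rate, and convex non-additive losses. The control is conditional on the estimate and uniform over the effects, with a relative error that is polynomially small in the number of features. The estimate need be neither consistent nor approximately ancillary.
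\end{abstract}

\section{Introduction}

\subsection{Multiple comparisons under an estimated null}

\subsubsection{Grounds for relying on the estimate}

In a genome-scale study, the $z$-values of the unaffected features are often shifted or dispersed relative to $\N(0,1)$. Efron (2004, 2007a,b) proposed fitting a normal curve to the central $z$-values and using it as the null distribution. Discoveries, however, are made in the tails. With $d$ features, an error of order $1/\log d$ in the variance already changes a tail area of order $1/d$ by a constant factor. Three kinds of argument have been offered for trusting an estimated null that far out.

\begin{enumerate}
\item \emph{Negligible contamination.} Efron (2007b) derived his estimators from the \emph{zero assumption} that the central $z$-values all come from unaffected features. Efron (2004) found numerically that the bias of the mode and curvature is small if at most 10\% of the features are affected. Small bias does not imply accurate tails. For arbitrary alternative distributions, Roquain and Verzelen (2022) showed that one can imitate an oracle who knows the null essentially only when the number of affected features is $o(d/\log d)$.

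\item \emph{Consistent estimation.} When effects are shifts, Fourier methods estimate the null consistently even if a fixed fraction of the features is affected (Jin and Cai, 2007; Cai and Jin, 2010). The minimax errors are then of order $(\log d)^{-1/2}$ for the mean and $(\log d)^{-1}$ for the variance (Kotekal and Gao, 2024), just large enough to distort tail areas of order $1/d$. Moreover, if the variance and the affected fraction are unknown, no valid confidence interval for the null mean can shrink faster than $d^{-1/8}$ (Wang, Chai and Gao, 2026).

\item \emph{Approximate ancillarity.} Following Efron (2007a), Bickel (2009) treated the estimated null as an approximately ancillary statistic on which to condition. He used the maximum likelihood estimate to call the signs of effects under a non-additive loss, found in simulations that it improved conditional inference, and proposed a score that weighs its relevance against its departure from ancillarity. The score does not come with a bound on any error rate.
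\end{enumerate}

These results leave open whether Efron's estimators give valid inference in the setting for which they were proposed, where as many as 10\% of the features are affected and many effects are weak.

\subsubsection{Conservatism in place of consistency}

We show that they do, provided that effects are shifts. Weak effects bias the fitted mean, variance, and null proportion. The bias in the mean lowers one tail, so a bound on each bias separately does not settle the question. The three biases are linked, however, and the increases in the variance and the proportion always make up for the displacement of the mean. The zero assumption turns out to describe the least favorable case.

The closest earlier work is that of Efron (2004, 2007b), who expressed the bias of central fitting through the cumulants of the effect given a central $z$-value. We start from the same representation. Xiang, Ignatiadis and McCullagh (2024) studied what the zero assumption estimates when the null distribution is known. We know of no earlier proof that a null fitted with unknown mean and variance bounds the true one.

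\subsection{Overview}

Section \ref{sec:framework} gives the model and a property shared by the usual methods of fitting. Section \ref{sub:domination} proves that this property forces the fitted curve above the density of errors, and Section \ref{sub:window} shows that the conditions of that theorem hold whenever most features are unaffected.

Section \ref{sec:conditional} turns to the sample. Its main result, Theorem \ref{thm:conditional}, bounds the error rates of sign calls conditionally on the estimated null. The cost in power and the effect of residual correlation are treated in Section \ref{sub:cost}. Section \ref{sec:discussion} discusses the scope of the results.

\section{Statistical framework}\label{sec:framework}

\subsection{Effects as shifts of an unknown null}\label{sub:model}

The $z$-values of $d$ features are modeled as
\begin{equation}
Z_i=\mu+\sigma(\theta_i+\varepsilon_i),\qquad i=1,\dots,d,\label{eq:model}
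\end{equation}
where the $\varepsilon_i$ are independent $\N(0,1)$ and the effects $\theta_i$ are fixed and arbitrary. Feature $i$ is \emph{unaffected} if $\theta_i=0$. The null parameters $\mu$ and $\sigma>0$ are unknown. They may be realized values of an unobserved ancillary quantity, in which case all probabilities below are conditional on it. Every procedure considered is equivariant under changes of location and scale, so \emph{we take $\mu=0$ and $\sigma=1$ in the analysis.}

Let $\phi$, $\Phi$, and $\Pb=1-\Phi$ be the standard normal density, distribution function, and tail. Let $G$ be the empirical distribution of the effects; in Sections \ref{sec:framework} and \ref{sec:conservatism} it may be any probability distribution on $\mathbb{R}$. Put $\pi_0=G(\{0\})$ and $\pi_1=1-\pi_0$. The average density of the $z$-values is
\[
f(z)=\int\phi(z-\theta)\,dG(\theta),
\]
and its distribution function is $F$. Three parts of $f$ will be needed:
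\[
f_0(z)=\pi_0\phi(z),\qquad
f_-(z)=\int_{\theta\le0}\phi(z-\theta)\,dG(\theta),\qquad
f_+(z)=\int_{\theta\ge0}\phi(z-\theta)\,dG(\theta).
\]
Thus $f_-$ comes from the features for which the call ``$\theta_i>0$'' would be wrong, and $f_+$ from those for which ``$\theta_i<0$'' would be wrong. Both are at least $f_0$. The local false discovery rate is $\ell(z)=f_0(z)/f(z)$, and the zero assumption says that $\ell=1$ on a central interval.

\begin{example}
A normal alternative with variance at least $\sigma^2$ is a random shift of the null, so it is covered by conditioning on the shifts. The simulations of Bickel (2009) are of this kind, with $\sigma$ random, $\pi_1=0.05$, and nonzero effects drawn from $\N(5/2,9/16)$.
\end{example}

\subsection{Central fits}

\begin{defn}
A \emph{curve} is a function $g=e^{P}$, where $P$ is a polynomial of degree at most two. It is a \emph{central fit} on the window $[a,b]$, $a\le b$, if $f-g$ has at least three zeros in $[a,b]$, counted with multiplicity.
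\end{defn}

If $P$ has a negative quadratic coefficient, then $g$ is a normal density multiplied by a constant, and that constant is the fitted null proportion.

One central fit is the \emph{mode fit} of Efron (2004), in which $\log g$ is the second-order Taylor polynomial of $\log f$ at a global maximizer $z_0$ of $f$. Here $a=b=z_0$. The following lemma supplies the others.

\begin{lem}\label{lem:fits}
Let $a<b$, and let $\nu$ be a finite measure on $[a,b]$ with at least three support points.
\begin{enumerate}
\item[(i)] Exactly one curve $g$ satisfies $\int_a^b z^jg(z)\,dz=\int z^j\,d\nu$ for $j=0,1,2$.
\item[(ii)] If $d\nu=f\,dz$, that curve is a central fit on $[a,b]$.
\item[(iii)] The curve that minimizes $\int(\log f-\log g)^2\,d\nu$ is a central fit on $[a,b]$.
\end{enumerate}
\end{lem}

\begin{proof}
The equations in (i) say that $P=\log g$ is a stationary point of the strictly convex function $P\mapsto\int_a^be^P\,dz-\int P\,d\nu$. This function tends to infinity along every ray $tP$ with $P\ne0$. Indeed, either $P$ is positive somewhere in $[a,b]$, or $P\le0$ there and $\int P\,d\nu<0$. It therefore has a unique minimizer.

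In (ii) and (iii), the residual $e=f-g$ or $e=\log f-\log g$ is orthogonal to all quadratics under a measure with at least three support points. The two residuals have the same zeros and multiplicities. If there were at most two zeros in $[a,b]$, let $V$ be the monic polynomial with those zeros. Then $eV$ would have constant sign and vanish at no more than two points, contradicting orthogonality.
\end{proof}

Part (ii) is the population version of the maximum likelihood method of Efron (2007b), and part (iii) is that of his central matching method.

\section{Conservatism of the fitted null}\label{sec:conservatism}

\subsection{Domination in the tails}\label{sub:domination}

Let $\ell_*=0.2846\ldots$ be the root in $(0,1/2)$ of $2\ell\log(1/\ell)=1-\ell$.

\begin{thm}\label{thm:domination}
Let $g$ be a central fit on $[a,b]$.
\begin{enumerate}
\item[(i)] If $f_+(a)\ge f(a)/2$, then $g(z)\ge f_-(z)$ for all $z\ge b$. If $f_-(b)\ge f(b)/2$, then $g(z)\ge f_+(z)$ for all $z\le a$. In particular, both conclusions hold if $\ell(a)\ge1/2$ and $\ell(b)\ge1/2$.
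\item[(ii)] If $\ell(a)\ge\ell_*$ and $\ell(b)\ge\ell_*$, then $g(z)\ge f_0(z)$ for all $z\notin(a,b)$.
\item[(iii)] Neither $1/2$ nor $\ell_*$ can be replaced by a smaller constant, whatever the window and whichever central fit is used.
\end{enumerate}
\end{thm}

\begin{proof}
Let $z_1\le z_2\le z_3$ be zeros of $f-g$ in $[a,b]$, repeated only as their multiplicities allow. For a smooth function $U$, let $IU$ be the polynomial of degree at most two that interpolates $U$ at these nodes, with derivatives matched at repeated nodes. Square brackets denote divided differences. Since $\log(g/\phi)$ is a polynomial of degree at most two,
\[
\log(g/\phi)=IK,\qquad K(z)=\log\frac{f(z)}{\phi(z)}=\log\int e^{\theta z-\theta^2/2}\,dG(\theta).
\]

(i) By reflection it suffices to prove the first assertion. Write $e^K=A+B$, where $A$ is the integral over $\theta<0$ and $B$ is the integral over $\theta\ge0$. Then $A$ is nonincreasing, $B$ is nondecreasing, and the hypothesis is $A(a)\le B(a)$. Set $\beta=B(z_2)>0$. We have $\beta\ge\pi_0$, and $\beta\ge A(z)$ for all $z\ge a$. Decompose
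\[
K=L+D,\qquad L=\log(A+\beta),\qquad D=\log\Bigl(1+\frac{B-\beta}{A+\beta}\Bigr).
\]
We show that $IL\ge L$ and $ID\ge0$ on $[z_3,\infty)$. This gives $g\ge\phi\,(A+\beta)\ge\phi\,(A+\pi_0)=f_-$ there.

The function $L$ is the logarithm of the Laplace transform of a measure on $(-\infty,0]$ with mass $\beta$ at zero. Hence $-L'''(z)$ is the third central moment of a random variable $X\ge0$ with
\[
\Pr(X=0)=\frac{\beta}{A(z)+\beta}\ge\frac12\qquad(z\ge a).
\]
That moment is nonnegative. This is clear if $m=\E X=0$. Otherwise put $\kappa=\E X^2/m^2$. The Cauchy--Schwarz inequality gives $\kappa\ge1/\Pr(X>0)\ge2$ and $\E X^3\ge(\E X^2)^2/m$, so
\[
\E(X-m)^3=\E X^3-3m\E X^2+2m^3\ge m^3(\kappa-1)(\kappa-2)\ge0.
\]
Thus $L'''\le0$ on $[a,\infty)$. For $z\ge z_3$, the remainder formula for interpolation yields
\[
L(z)-IL(z)=\tfrac16L'''(\xi)(z-z_1)(z-z_2)(z-z_3)\le0
\]
with some $\xi\in[z_1,z]$.

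To treat $D$, note that $B-\beta\ge0$ and $A\le A(z_2)$ to the right of $z_2$, and that both inequalities are reversed to the left. On both sides, therefore,
\[
D(z)\ge\log\Bigl(1+\frac{B(z)-\beta}{A(z_2)+\beta}\Bigr)=\log\frac{A(z_2)+B(z)}{A(z_2)+\beta}.
\]
The right side is convex, being the logarithm of a Laplace transform. It is also nondecreasing and vanishes at $z_2$. So there is an $s\ge0$ such that $J(z)=D(z)-s(z-z_2)$ is nonnegative everywhere, with $J(z_2)=0$. It follows that $J[z_2,z_3]\ge0$ and $J[z_1,z_2,z_3]\ge0$. This is immediate for distinct nodes and extends to repeated nodes by continuity, keeping $z_2$ fixed. Newton's formula now gives, for $z\ge z_3$,
\[
ID(z)=\bigl(s+J[z_2,z_3]\bigr)(z-z_2)+J[z_1,z_2,z_3](z-z_2)(z-z_3)\ge0.
\]

(ii) If $\pi_1=0$, then $g=f=f_0$. Otherwise $h=f/f_0-1$ is positive and log-convex. It is at most $h_*=1/\ell_*-1$ at $a$ and $b$, and hence on $[a,b]$. Differentiation shows that the increasing function $x\mapsto\{\log(1+e^x)\}^{1/2}$ is convex where $2\log(1+e^x)\ge e^x$, that is, where $e^x\le h_*$. Therefore
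\[
v=\{\log(1+h)\}^{1/2}=\{\log(f/f_0)\}^{1/2}
\]
is positive and convex on $[a,b]$. Let $v_1$ be the affine function that agrees with $v$ at $z_1$ and $z_3$, or the tangent if $z_1=z_3$. Then
\[
\log(g/f_0)=I(v^2)=v_1^2+c\,(z-z_1)(z-z_3),\qquad c=(v^2-v_1^2)[z_1,z_2,z_3].
\]
If $z_1<z_3$, then $v^2-v_1^2$ vanishes at $z_1$ and $z_3$ and is nonpositive between them, so $c\ge0$. If $z_1=z_3$, then $c=v(z_1)v''(z_1)\ge0$. In either case $\log(g/f_0)\ge0$ outside $(z_1,z_3)$.

(iii) Take $G=p\,\delta_0+(1-p)\,\delta_{-\tau}$ with $0<p<1$, and let $\tau\downarrow0$. Then $f_+=f_0$, $f_-=f$, and $\ell\to p$ on $[a,b]$. In the variable $x=\tau z$, the nodes tend to zero and $K$ converges locally uniformly, with its derivatives, to $K_0(x)=\log\{p+(1-p)e^{-x}\}$. Hence $IK$ converges to the Taylor polynomial of $K_0$:
\begin{equation}
\log\frac{g(x/\tau)}{\phi(x/\tau)}\longrightarrow-(1-p)x+\tfrac12p(1-p)x^2.\label{eq:limit}
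\end{equation}
If $p<1/2$, then $K_0'''(0)=p(1-p)(1-2p)>0$. For a small fixed $x>0$ and all small $\tau$, we thus have $g(x/\tau)<f_-(x/\tau)$. At $x=1/p$ the limit in (\ref{eq:limit}) is $-(1-p)/(2p)$. If $p<\ell_*$, this is less than $\log p$, so $g(x/\tau)<f_0(x/\tau)$ for small $\tau$.
\end{proof}

\begin{rem}
The zero assumption is least favorable in the following sense. Suppose $g$ is a normal density multiplied by some $\pi\le1$. Take that normal as the null, let a fraction $\pi$ of the features be unaffected, and send the other effects to infinity. The resulting $f$ converges to $g$ on the window, and its null part is $g$ itself. So no bound that depends continuously on the three fitted parameters, and is valid under the hypotheses of the theorem, can be smaller than $g$.
\end{rem}

\subsection{Choice of the window}\label{sub:window}

The hypotheses of Theorem \ref{thm:domination} involve the unknown function $\ell$. They can be replaced by conditions on quantiles.

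\begin{lem}\label{lem:center}
Suppose $\pi_0>1/2$. Then $\ell(z)\ge1/2$ whenever $\pi_1\le F(z)\le1-\pi_1$, and $\ell(z_0)\ge\pi_0$ at every global maximizer $z_0$ of $f$.
\end{lem}

\begin{proof}
Assume $\pi_1>0$, and define $y(z)\ge0$ by $f(z)-f_0(z)=\pi_1\phi(y(z))$. The function $y$ is $1$-Lipschitz. This is a known gradient bound for normal mixtures (Jiang and Zhang, 2009), and we recall the argument. Let $\E_z$ denote expectation under the probability measure proportional to $\phi(z-\theta)\,dG(\theta)$ on $\theta\ne0$. Then $(y^2/2)'=\E_z(z-\theta)$ and $e^{y^2/2}=\E_ze^{(z-\theta)^2/2}$. Jensen's inequality gives $|(y^2/2)'|\le y$, as required.

Suppose $z\ge0$ and $\ell(z)<1/2$, and write $y=y(z)$. Then $\pi_1\phi(y)>\pi_0\phi(z)$, so $y<z$. Since $\Pb/\phi$ is decreasing, $\pi_1\Pb(y)>\pi_0\Pb(z)$. By the Lipschitz property,
\[
F(z)\ge\pi_0\Phi(z)+\pi_1\int_0^\infty\phi(y+s)\,ds=\pi_0\Phi(z)+\pi_1\Pb(y)>\pi_0=1-\pi_1.
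\]
By reflection, $z\le0$ and $\ell(z)<1/2$ imply $F(z)<\pi_1$. This proves the first assertion.

For the second, suppose $y_0=y(z_0)<|z_0|$. Let $z'$ be the point between $0$ and $z_0$ with $|z'|=y_0$. Then $y(z')\le|z_0|$, and
\[
f(z')-f(z_0)\ge(\pi_0-\pi_1)\{\phi(y_0)-\phi(z_0)\}>0,
\]
a contradiction. Hence $\phi(y_0)\le\phi(z_0)$, which means $\ell(z_0)\ge\pi_0$.
\end{proof}

\begin{cor}\label{cor:majority}
Suppose $\pi_0>1/2$. Let $g$ be the mode fit, or any central fit on a window with $F(a)\ge\pi_1$ and $1-F(b)\ge\pi_1$. Then $g\ge f_-$ on $[b,\infty)$ and $g\ge f_+$ on $(-\infty,a]$. In particular, the mode fit satisfies $g\ge f_0$ everywhere.
\end{cor}

\begin{proof}
Combine Lemma \ref{lem:center} with Theorem \ref{thm:domination}(i).
\end{proof}

The corollary covers the whole range in which the null is identified as the distribution of the majority. At $\pi_0=1/2$, either component of an equal mixture of two normals could be the null. Under the usual working assumption $\pi_0\ge0.9$, any window inside the central 80\% of the distribution may be used.

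\begin{rem}
The last assertion of the corollary also holds for vector $z$-values whose null mean and nonsingular covariance matrix are both unknown. After an affine transformation, the argument at the mode in Lemma \ref{lem:center} applies with Euclidean norms. The proof of Theorem \ref{thm:domination}(ii) uses only the smoothness and log-convexity of $f/f_0-1$, so it applies along each line through the mode.
\end{rem}

\begin{example}\label{exa:weak}
Take $p=0.9$ in (\ref{eq:limit}), so that 10\% of the features have a slight negative effect. The fitted mean moves to the left, and in the right tail $g/\phi$ falls to $e^{-1/18}\approx0.946$. The fitted null thus understates the tail of an individual unaffected feature. It still overstates the number of errors, because the true null part is only $0.9\,\phi$.
\end{example}

\section{Screening conditional on the estimated null}\label{sec:conditional}

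\subsection{Estimation from the sample}

Fix $0<\gamma_0<\gamma<1/2$ and assume $\pi_1\le\gamma_0$. For instance, one may take $\gamma_0=1/10$ and $\gamma=1/8$. Below, $C$ denotes a constant that depends only on $\gamma_0$ and $\gamma$ and may change from line to line.

Put $r=\lceil\gamma d\rceil$, and let the window run between the order statistics $a=Z_{(r)}$ and $b=Z_{(d+1-r)}$. The \emph{estimated null} is the curve $\hat g$ determined by
\begin{equation}
\int_a^bz^j\hat g(z)\,dz=\frac1d\sum_{i:\,a\le Z_i\le b}Z_i^j,\qquad j=0,1,2.\label{eq:mle}
\end{equation}
These are the likelihood equations of Efron (2007b), whose likelihood is binomial for the number of central values and truncated normal for their positions. The fitted null proportion is not capped at one.

The \emph{adjusted $p$-value} of feature $i$ is
\[
\hat P_i=2\int_{Z_i}^\infty\hat g\quad\text{if }Z_i>b,\qquad
\hat P_i=2\int_{-\infty}^{Z_i}\hat g\quad\text{if }Z_i<a,
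\]
and $\hat P_i=\infty$ if $a\le Z_i\le b$. An integral may also be infinite. \emph{Screening at level $u$} makes a call on every feature with $\hat P_i\le u$. The call is ``$\theta_i>0$'' if $Z_i>b$ and ``$\theta_i<0$'' if $Z_i<a$. Let $M(u)$ be the number of wrong calls. It counts both unaffected features and errors of sign.

Let $F_d$ be the empirical distribution function of the $Z_i$, and put $\Delta_0=\sup_z|F_d(z)-F(z)|$. The next lemma holds for any distinct values $Z_1,\dots,Z_d$.

\begin{lem}\label{lem:stable}
There are positive constants $W$, $\delta_0$, and $C$, depending only on $\gamma_0$ and $\gamma$, with the following property. If $\Delta_0+1/d\le\delta_0$, then $[a,b]\subset[-W,W]$ and
\begin{align}
\hat g(z)&\ge e^{-C\Delta_0(1+z^2)}f_-(z)&&(z\ge b),\label{eq:lower}\\
|\log\{\hat g(z)/\phi(z)\}|&\le C(\pi_1+\Delta_0)(1+z^2)&&(z\in\mathbb{R}).\label{eq:close}
\end{align}
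Inequality (\ref{eq:lower}) also holds for $z\le a$, with $f_+$ in place of $f_-$.
\end{lem}

\begin{proof}
Both $F(a)$ and $1-F(b)$ are within $\Delta_0+1/d$ of $\gamma$. For small $\delta_0$ they exceed $(\gamma+\gamma_0)/2\ge\pi_1$. Consequently $\Pb(b)\ge1-F(b)-\pi_1\ge(\gamma-\gamma_0)/2$, and $\Phi(a)$ has the same lower bound. This defines $W$. Since $f\le\phi(0)<1/2$, we also have $b-a\ge1-2\gamma$ for small $\delta_0$. Let $g$ be the curve with the same three moments as $f$ on $[a,b]$. By Lemma \ref{lem:fits} and Corollary \ref{cor:majority}, $g\ge f_-$ on $[b,\infty)$ and $g\ge f_+$ on $(-\infty,a]$.

Consider the map that sends the endpoints of a window and the coefficients of $P$ to the same endpoints and the three moments of $e^P$ on that window. It is smooth and one-to-one. Its Jacobian is nonsingular, because the derivative of the moments with respect to the coefficients is a Gram matrix. It therefore has a smooth inverse on an open set $\mathcal{U}$.

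Let $\mathcal{K}$ be the set of endpoints and moments that arise from windows in $[-W,W]$ of length at least $1-2\gamma$ and measurable functions with values in $[\phi(W)/2,\phi(0)]$. These functions form a weakly compact subset of $L^2[-W,W]$, so $\mathcal{K}$ is compact. By Lemma \ref{lem:fits}(i), $\mathcal{K}\subset\mathcal{U}$. The inverse map is thus Lipschitz on a compact neighborhood of $\mathcal{K}$.

Both $f$ and $\phi$ give points of $\mathcal{K}$, and their moments differ by at most $C\pi_1$. Integration by parts shows that the sample moments in (\ref{eq:mle}) differ from those of $f$ by at most $C\Delta_0$. For small $\delta_0$, the coefficients of $\log(\hat g/g)$ are therefore at most $C\Delta_0$ in absolute value, and those of $\log(g/\phi)$ are at most $C\pi_1$. The assertions follow.
\end{proof}

\subsection{Conditional error rates}

Let $\F$ be the $\sigma$-field generated by the index sets $\{i:Z_i<a\}$ and $\{i:Z_i>b\}$ and by the values of the remaining $Z_i$. It determines the window and the estimate $\hat g$. A bound that holds conditionally on $\F$ thus applies to the estimate actually obtained.

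For $0<q<1$, put $u_k=qk/d$. The procedure of Benjamini and Hochberg (1995) screens at level $u_R$, where $R$ is the largest $k\in\{0,\dots,d\}$ such that at least $k$ of the $\hat P_i$ are at most $u_k$. It makes $R$ calls, and the proportion of them that are wrong is $Q=M(u_R)/\max(R,1)$.

\begin{thm}\label{thm:conditional}
There are constants $C$ and $d_0$, depending only on $\gamma_0$ and $\gamma$, such that the following holds. Let $d\ge d_0$, let $\mu$, $\sigma$, and $\theta_1,\dots,\theta_d$ in (\ref{eq:model}) be arbitrary subject to $\pi_1\le\gamma_0$, and put $\eta=C(\log d)^{3/2}d^{-1/2}$. On an event in $\F$ of probability at least $1-d^{-2}$:
\begin{enumerate}
\item[(i)] For every $u\ge d^{-2}$,
\[
\E\{M(u)\mid\F\}\le(1+\eta)\,du.
\]
\item[(ii)] For every $u\ge d^{-2}$ and every nondecreasing convex $\psi$,
\[
\E\{\psi(M(u))\mid\F\}\le\E\psi(Y),
\]
where $Y$ is Poisson with mean $(1+\eta)\,du$.
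\item[(iii)] For every $q\in[1/d,1)$,
\[
\E(Q\mid\F)\le q\,\bigl\{1+C(\log d)^{1/2}d^{-1/3}\bigr\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
\emph{A uniform deviation bound.} Let
\[
\Delta=\sup_{H,z}\frac1d\Bigl|\sum_{i:\,\theta_i\in H}\bigl\{1(Z_i\le z)-\Phi(z-\theta_i)\bigr\}\Bigr|,
\]
where $H$ ranges over intervals. Clearly $\Delta\ge\Delta_0$. At most $d^2$ nonempty index sets occur. For each, consider the fewer than $d$ points $z$ at which the expected count is an integer. By monotonicity, the largest deviation of the count exceeds the largest deviation at these points by at most one. By Hoeffding's (1963) inequality, each of the latter deviations exceeds $(3d\log d)^{1/2}$ with probability at most $2d^{-6}$. Hence, for large $d$,
\begin{equation}
\Pr(\Delta\le\delta)\ge1-d^{-2},\qquad\delta=2(d^{-1}\log d)^{1/2}.\label{eq:deviation}
\end{equation}

\emph{The conditional distribution.} Once the two index sets and the central values are fixed, the only constraint on each other $Z_i$ is that it lie on its own side of the window. The joint density therefore factorizes. Given $\F$, these $Z_i$ are independent, and each is $\N(\theta_i,1)$ truncated to $(b,\infty)$ or to $(-\infty,a)$. The set
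\[
\mathcal{W}=\{i:Z_i>b,\ \theta_i\le0\}\cup\{i:Z_i<a,\ \theta_i\ge0\}
\]
of features on which a call would be wrong is determined by $\F$. For $i\in\mathcal{W}$, put $v_i(u)=\Pr(\hat P_i\le u\mid\F)$, and let
\[
\lambda(u)=\sum_{i\in\mathcal{W}}v_i(u)=\E\{M(u)\mid\F\}.
\]
We claim that $\Delta\le\delta$ implies
\begin{equation}
\lambda(u)\le(1+\eta)\,du\quad\text{and}\quad\max_{i\in\mathcal{W}}v_i(u)\le C\lambda(u)/d\qquad\text{for all }u\ge d^{-2}.\label{eq:key}
\end{equation}
The event that (\ref{eq:key}) holds belongs to $\F$, and it is the event in the theorem.

\emph{Proof of (\ref{eq:key}) and (i).} Let $t\in[b,\infty]$ be the lower endpoint of the region in which positive calls are made at level $u$. If $t=\infty$, the right tail contributes nothing. Otherwise $\int_t^\infty\hat g\le u/2$. Put $S(t)=\int_t^\infty f_-$ and $T=(6\log d)^{1/2}$. Apply (\ref{eq:lower}) below $T$ and use $S(T)\le\Pb(T)\le d^{-3}$. This gives
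\begin{equation}
S(t)\le e^{C\Delta_0(1+T^2)}\,u/2+d^{-3}.\label{eq:tail}
\end{equation}

For a member of $\mathcal{W}$ on the right, $v_i(u)=w(\theta_i)$, where $w(\theta)=\Pb(t-\theta)/\Pb(b-\theta)$. The function $w$ is nondecreasing because the normal hazard rate is increasing. Since $b\le W$ and $S(t)\ge\Pb(t)/2$, we have $w(0)\le CS(t)$. The contribution $\lambda_+$ of the right tail to $\lambda(u)$ satisfies
\[
\lambda_+-dS(t)=\sum_{i:\,\theta_i\le0}w(\theta_i)\bigl\{1(Z_i>b)-\Pb(b-\theta_i)\bigr\}.
\]
Write $w(\theta_i)=\int_0^{w(0)}1\{w(\theta_i)>s\}\,ds$. Each set $\{\theta\le0:w(\theta)>s\}$ is an interval, so
\[
|\lambda_+-dS(t)|\le d\Delta\,w(0)\le C\delta\,dS(t).
\]
Together with (\ref{eq:tail}), this gives $\lambda_+\le(1+\eta)\,du/2$. For large $d$ it also gives $w(0)\le C\lambda_+/d$. The left tail is treated in the same way, and (\ref{eq:key}) and (i) follow.

\emph{Proof of (ii).} Given $\F$, $M(u)$ is a sum of independent Bernoulli variables. For integers $m,n\ge0$, convexity gives $\psi(m+n)\ge\psi(m)+n\{\psi(m+1)-\psi(m)\}$. Replacing a Bernoulli summand by an independent Poisson variable with the same mean therefore cannot decrease the expectation. Replace all the summands, and then raise the Poisson mean from $\lambda(u)$ to $(1+\eta)\,du$.

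\emph{Proof of (iii).} All probabilities are now conditional on $\F$. We assume that (\ref{eq:key}) holds and that $\mathcal{W}$ is nonempty. Let $k_0$ be the largest $k\in\{0,\dots,d\}$ with $\lambda(u_k)\le d^{2/3}$.

Put $\zeta=3(\log d)^{1/2}d^{-1/3}$. For $k>k_0$, Chernoff's bound gives
\[
\Pr\{M(u_k)>(1+\zeta)\lambda(u_k)\}\le e^{-\zeta^2\lambda(u_k)/3}\le d^{-3}.
\]
Since $\lambda(u_k)\le(1+\eta)qk$, a union bound yields
\begin{equation}
\E(Q;\,R>k_0)\le(1+\zeta)(1+\eta)\,q\Pr(R>k_0)+d^{-2}.\label{eq:large}
\end{equation}

For the remaining part, let $R_i$ be the value of $R$ when $\hat P_i$ is replaced by zero. Then $R_i\ge\max(R,1)$, and $R_i$ is independent of $\hat P_i$. For $k\ge1$, the events $\{\hat P_i\le u_k,R=k\}$ and $\{\hat P_i\le u_k,R_i=k\}$ coincide. As in Benjamini and Yekutieli (2001), it follows that
\begin{equation}
\E(Q;\,R\le k_0)=\sum_{i\in\mathcal{W}}\E\Bigl\{\frac{v_i(u_{R_i})}{R_i};\,R_i\le k_0\Bigr\}.\label{eq:loo}
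\end{equation}
We will replace every $R_i$ by a single $R_j$, with $j\in\mathcal{W}$ chosen so that
\begin{equation}
\Pr(R\le k_0<R_j)\le d^{-1/3}.\label{eq:reference}
\end{equation}
If $k_0=d$, any $j$ will do. Otherwise put $u=u_{k_0+1}$. When $\hat P_j\le u$, the events $R_j>k_0$ and $R>k_0$ coincide. Since $M(u)$ has variance at most $\lambda(u)$,
\[
\sum_{j\in\mathcal{W}}v_j(u)\Pr(R_j>k_0)=\E\{M(u);\,R>k_0\}\le\lambda(u)\Pr(R>k_0)+\lambda(u)^{1/2}.
\]
Dividing by $\lambda(u)>d^{2/3}$ shows that some $j$ satisfies (\ref{eq:reference}).

If $R_i$ and $R_j$ are both at most $k_0$, and $\hat P_i$ and $\hat P_j$ both exceed $u_{k_0}$, then $R_i=R_j$. By (\ref{eq:key}) and (\ref{eq:reference}),
\[
\Pr(R_i\le k_0,\ R_i\ne R_j)\le d^{-1/3}+v_i(u_{k_0})+v_j(u_{k_0})\le Cd^{-1/3}.
\]
Also $v_i(u_k)/k\le Cq/d$ for every $k\ge1$, by (\ref{eq:key}). The sum in (\ref{eq:loo}) is therefore at most
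\[
\E\Bigl\{\frac{\lambda(u_{R_j})}{R_j};\,R_j\le k_0\Bigr\}+Cqd^{-1/3}\le(1+\eta)\,q\Pr(R\le k_0)+Cqd^{-1/3}.
\]
Adding (\ref{eq:large}) and using $d^{-2}\le q/d$ proves (iii).
\end{proof}

\begin{example}
For $1/d\le\alpha<1$, screening at level $\alpha/d$ has conditional probability at most $(1+\eta)\alpha$ of making any wrong call. For the loss of Bickel (2009), let $c>0$ and $\kappa\ge0$, and charge $cM^{1+\kappa}+m$ for $M$ wrong calls and $m$ features left without a call. The second term is observed. By (ii), the conditional expectation of the first is at most $c\E Y^{1+\kappa}$. The level $u$ may be chosen after seeing the estimated null.
\end{example}

\begin{rem}
Part (i) says that the $\hat P_i$ are nearly valid on average over the features. They are approximate compound $p$-values in the sense of Barber and Samworth (2025). That property alone does not hold the Benjamini--Hochberg procedure to its level, even under independence. Part (iii) also uses the fact that no single feature carries much of $\lambda(u)$; see D\"ohler, Durand and Roquain (2018) for related bounds with unequal null distributions.
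\end{rem}

\subsection{Cost and robustness}\label{sub:cost}

Protection against many weak effects costs asymptotically nothing when few features are affected. Let $P_i=2\Pb(|Z_i-\mu|/\sigma)$ be the $p$-value of an oracle who knows the null.

\begin{cor}\label{cor:cost}
If $\pi_1\log d\to0$, then, with probability tending to one,
\[
\hat P_i\le\{1+o(1)\}\max(P_i,d^{-2})
\]
uniformly over the features outside the window.
\end{cor}

\begin{proof}
On the event in (\ref{eq:deviation}), we have $a<0<b$ for large $d$. By (\ref{eq:close}), $\hat g(z)\le\phi(z)e^{\xi(1+z^2)}$ for some $\xi\ge0$ with $\xi\log d\to0$. With $T=(6\log d)^{1/2}$ and $z>b$,
\[
\int_z^\infty\hat g\le e^{\xi(1+T^2)}\Pb(z)+\int_T^\infty\phi(x)e^{\xi(1+x^2)}\,dx=\{1+o(1)\}\Pb(z)+O(d^{-3}).
\]
The left tail is treated in the same way.
\end{proof}

The same procedure is thus asymptotically valid for all $\pi_1\le\gamma_0$ and matches the oracle in the sparse range identified by Roquain and Verzelen (2022). When $\pi_1=O(d^{-1/2})$, the parameters of $\hat g$ are accurate to order $d^{-1/2}$, up to a logarithmic factor. The $d^{-1/8}$ barrier for confidence intervals on $\mu$ (Wang, Chai and Gao, 2026) therefore does not carry over to upper bounds on the null tail.

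Control of the family-wise error rate, without conditioning on $\F$, also survives residual correlation.

\begin{cor}
In (\ref{eq:model}), let $(\varepsilon_1,\dots,\varepsilon_d)$ be $\N(0,\Sigma)$ for a nonsingular correlation matrix $\Sigma$, and put $\rho=d^{-2}\sum_{i,j}|\Sigma_{ij}|$. If $\pi_1\le\gamma_0$ and $\rho(\log d)^3\to0$, then for each fixed $\alpha\in(0,1)$,
\[
\Pr\{M(\alpha/d)\ge1\}\le\alpha+o(1)
\]
uniformly over the effects.
\end{cor}

\begin{proof}
The correlation between functions of two jointly normal variables is at most the absolute correlation between the variables (Gebelein, 1941). Hence $F_d(z)$ has variance at most $\rho/4$. Put $\delta=\rho^{1/6}(\log d)^{-1/2}$. Chebyshev's inequality at the points where $F$ is a multiple of $\delta$ gives $\Pr(\Delta_0>2\delta)\le\rho/\delta^3\to0$. Also $\delta\log d\to0$.

Neither Lemma \ref{lem:stable} nor (\ref{eq:tail}) uses independence. When $\Delta_0\le2\delta$, they show that positive calls at level $\alpha/d$ are made only at or beyond a nonrandom point $t_*$ with $S(t_*)=\{1+o(1)\}\alpha/(2d)$. The expected number of features with $\theta_i\le0$ and $Z_i\ge t_*$ is $dS(t_*)$. Apply Markov's inequality and add the bound for the left tail.
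\end{proof}

\section{Discussion}\label{sec:discussion}

An estimated null has usually been judged by how close it is to the true null, or by how little it depends on the effects. Central fits can fail both tests. If $0<\pi_1<1$, the function $K$ of \S\ref{sub:domination} is strictly convex, so the fitted curve is always wider than the true null. Inference is nevertheless conservative (\S\ref{sec:conservatism}), and it remains so conditionally on the estimate (\S\ref{sec:conditional}). Within the shift model, the question of when to rely on the estimate has a simple answer for error control: it is enough to trim more from each side than the fraction of features that may be affected.

The guarantee concerns the number of errors and not each $p$-value separately (Example \ref{exa:weak}). The fitted null proportion is part of the guarantee, and it should not be replaced by a smaller estimate obtained in another way. When a fixed fraction of the features has weak effects, the excess width of the fit persists as $d$ grows and costs power far in the tails. Consistent estimators can reduce that cost.

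Two limitations remain. First, the constants in Theorem \ref{thm:conditional} come from a compactness argument and have not been evaluated. The inequalities of \S\ref{sec:conservatism}, by contrast, are exact. Second, the model assumes a normal null and effects that act as shifts. Some restriction of this kind is necessary, since an alternative more concentrated than the null can narrow the fitted curve. For $z$-values computed from $t$ statistics with few degrees of freedom, or under latent factors that make the realized null non-normal, the model is only an approximation, and the results above do not measure the resulting error.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt\parsep=0pt}
\item Barber, R. F., Samworth, R. J., 2025. False discovery rate control with compound $p$-values. arXiv preprint.
\item Benjamini, Y., Hochberg, Y., 1995. Controlling the false discovery rate: a practical and powerful approach to multiple testing. J. R. Statist. Soc. B 57, 289--300.
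\item Benjamini, Y., Yekutieli, D., 2001. The control of the false discovery rate in multiple testing under dependency. Ann. Statist. 29, 1165--1188.
\item Bickel, D. R., 2009. Estimating the null distribution for conditional inference and genome-scale screening. arXiv:0910.0745.
\item Cai, T. T., Jin, J., 2010. Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. Ann. Statist. 38, 100--145.
\item D\"ohler, S., Durand, G., Roquain, E., 2018. New FDR bounds for discrete and heterogeneous tests. Electron. J. Statist. 12, 1867--1900.
\item Efron, B., 2004. Large-scale simultaneous hypothesis testing: the choice of a null hypothesis. J. Amer. Statist. Assoc. 99, 96--104.
\item Efron, B., 2007a. Correlation and large-scale simultaneous significance testing. J. Amer. Statist. Assoc. 102, 93--103.
\item Efron, B., 2007b. Size, power and false discovery rates. Ann. Statist. 35, 1351--1377.
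\item Gebelein, H., 1941. Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. Z. Angew. Math. Mech. 21, 364--379.
\item Hoeffding, W., 1963. Probability inequalities for sums of bounded random variables. J. Amer. Statist. Assoc. 58, 13--30.
\item Jiang, W., Zhang, C.-H., 2009. General maximum likelihood empirical Bayes estimation of normal means. Ann. Statist. 37, 1647--1684.
\item Jin, J., Cai, T. T., 2007. Estimating the null and the proportion of nonnull effects in large-scale multiple comparisons. J. Amer. Statist. Assoc. 102, 495--506.
\item Kotekal, S., Gao, C., 2024. Optimal estimation of the null distribution in large-scale inference. arXiv:2401.06350.
\item Roquain, E., Verzelen, N., 2022. False discovery rate control with unknown null distribution: is it possible to mimic the oracle? Ann. Statist. 50, 1095--1123.
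\item Wang, Q., Chai, S., Gao, C., 2026. Adaptive confidence intervals in Efron's Gaussian two-groups model. arXiv:2604.26992.
\item Xiang, D., Ignatiadis, N., McCullagh, P., 2024. Interpretation of local false discovery rates under the zero assumption. arXiv preprint.
\end{list}

\end{document}
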